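# A short proof of the local finiteness criterion for monadic S4 with Casari's axiom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meadors proved that a variety of monadic S4-algebras satisfying Casari's axiom is locally finite if and only if it has finite depth and the reducible path property. We give a short proof that uses only the standard duality for modal algebras and assumes no earlier theorem on local finiteness. The same lemmas give the semantic form of the criterion and Meadors's companion theorem on the Barcan axiom in depth two.

## 1. Introduction

An *MS4-algebra* is a Boolean algebra with an S4 operator $\lozenge$ and an S5 operator $\exists$ such that $\exists\lozenge a\le\lozenge\exists a$. Put
$$\square=\neg\lozenge\neg,\qquad \blacklozenge=\lozenge\exists,\qquad \blacksquare=\neg\blacklozenge\neg,\qquad \Delta a=\lozenge a\vee\exists a .$$
An *M⁺S4-algebra* is an MS4-algebra that validates Casari's axiom $\blacksquare(\square(\square p\to\blacksquare p)\to\blacksquare p)\to\blacksquare p$. After substituting $\neg a$ for $p$ and contraposing, the axiom reads
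$$\blacklozenge a\le\blacklozenge\bigl(\blacklozenge a\wedge\square(\blacklozenge a\to\lozenge a)\bigr).\tag{C}$$

The *depth formulas* are $P_0=\bot$ and $P_k=\lozenge(\square q_k\wedge\neg P_{k-1})\to\square q_k$. The *reducible path formula* $\mathsf{rp}_m$ is
$$p_0\wedge\Delta(p_1\wedge\Delta(p_2\wedge\dots\wedge\Delta p_{m+1}))\to\bigvee_{i<j\le m+1}\Delta^i(p_i\wedge p_j)\vee\bigvee_{i<j\le m}\Delta^i(p_i\wedge\Delta p_{j+1}).$$

**Theorem 1** (Meadors [9, Theorems 4.17 and 4.26]). *For a variety $\mathbf V$ of M⁺S4-algebras, the following are equivalent.*

- (a) *$\mathbf V$ is locally finite.*
- (b) *$\mathbf V$ validates $P_n$ and $\mathsf{rp}_m$ for some $n$ and $m$.*
- (c) *$\mathbf V$ validates some $P_n$, and the variety $\mathbf V|_T$ generated by the bottom layers of its subdirectly irreducible members is locally finite.*

Sections 2–4 prove the criterion (a)⇔(b). Section 5 recalls the definition of $\mathbf V|_T$ and deduces the equivalence with (c).

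### Previous work

The only proof of Theorem 1 that I know is the one in [9]. It first characterizes the descriptive frames of Casari's axiom, extending [3] and using Esakia's theorems on quasi-maximal points [6]. It then studies the layers of these frames and compares two notions of depth. An induction over subvarieties, using G. Bezhanishvili's criterion for local finiteness [1], gives (a)⇔(c). The proof also imports three theorems:

- every proper subvariety of $\mathbf{S5}^2$ is locally finite (N. Bezhanishvili [4]);
- local finiteness implies finite depth (Maksimova [8]);
- local finiteness implies some $\mathsf{rp}_m$ (Shapirovsky and Shehtman [11]).

General reductions of local finiteness to clusters appear in [11, 13]. Shapirovsky and Sliusarev give related criteria for product logics [12] and for certain extensions of $\mathsf{S4}\times\mathsf{S4}$ [13]. In those criteria the modalities commute, which is not assumed in Theorem 1.

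### What is new

The contribution is the proof. We show directly that the dual frame of a finitely generated algebra is finite. Three short arguments replace the machinery above.

1. One application of (C), followed by the choice of a point of least depth, gives all we need from Casari's axiom (Lemma 3). This replaces the frame characterization, Esakia's theorems and the comparison of depths.
2. One explicit bisimulation bounds the number of points in a cluster (Lemma 5). This replaces the theorem on $\mathbf{S5}^2$, the criterion of [1] and the induction over subvarieties.
3. One sequence of terms in three variables proves both necessary conditions at once (Lemma 6).

In particular, the proof of (a)⇔(b) uses no subdirectly irreducible algebras and no auxiliary varieties.

Several ideas are inherited. Induction on depth goes back to Segerberg [10], and colouring by generators to Esakia and Grigolia [7]. The statement of Lemma 3 is due to Meadors [9, Lemma 4.6]. The alternative "few rows or few columns" and its use for local finiteness come from [4, 12], and the staircase path in Lemma 4 also appears in [9]. Lemma 6 uses the familiar device of counting steps by iterated diamonds; compare [8, 11].

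## 2. Dual frames

We use Jónsson–Tarski duality in its textbook form; see [5, Chapter 5] or, for MS4, [2]. An MS4-algebra $A$ is identified with a field of subsets of its set $X$ of ultrafilters. The set $X$ carries a preorder $R$ and an equivalence relation $E$ such that
$$x\,E\,y\,R\,z\ \Longrightarrow\ x\,R\,w\,E\,z\ \text{ for some }w.\tag{1}$$
Write $xQy$ if $x\,R\,z\,E\,y$ for some $z$, and put $S=R\cup E$. By (1), $Q$ is a preorder containing $S$.

The operators $\lozenge,\exists,\blacklozenge,\Delta$ take preimages under $R,E,Q,S$, respectively. The members of $A$ separate points, and for each of these four relations $T$,
$$\text{if not }xTy,\text{ then some }b\in A\text{ has }y\in b\text{ and }x\notin T^{-1}b.\tag{2}$$
Consequently, given $T$ and distinct points $x_0,\dots,x_l$, there are pairwise disjoint $b_i\in A$ with $x_i\in b_i$ and
$$b_i\cap T^{-1}b_j\ne\varnothing\ \Longrightarrow\ x_iTx_j.\tag{3}$$
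Indeed, start with any disjoint $b_i\ni x_i$ in $A$. For each pair for which $x_iTx_j$ fails, take $b$ from (2), intersect $b_j$ with $b$, and remove $T^{-1}b$ from $b_i$.

We use the following terms.

- The *row* of $x$ is $\{y: xRyRx\}$, and its *column* is $E(x)$.
- The *cone* of $x$ is $Q(x)$, and its *cluster* is $\{y:xQyQx\}$. A cluster is both a union of rows and a union of columns.
- The set $R^+(x)$ of *strict successors* of $x$ is $R(x)$ minus the row of $x$.
- A *chain* is a finite sequence in which each point after the first is a strict successor of the preceding one.
- The *depth* $d(x)$ is the supremum of the numbers of points in chains starting at $x$. Put $X_k=\{x:d(x)\le k\}$, so that $X_0=\varnothing$.
- An *irreducible path* is a sequence $x_0\,S\,x_1\,S\cdots S\,x_l$ of distinct points such that $x_iSx_j$ fails whenever $j\ge i+2$.

If $xRy$ and $d(x)$ is finite, then $d(y)\le d(x)$, with equality exactly when $yRx$.

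The next lemma is standard. We include its proof for completeness.

**Lemma 2.**

1. *$A$ validates $P_n$ if and only if $X=X_n$. Moreover, every $x\notin X_k$ lies in some $a\in A$ disjoint from $X_k$.*
2. *$A$ validates $\mathsf{rp}_m$ if and only if every irreducible path has at most $m+1$ points.*

*Proof.* (1) We show by induction that $x$ refutes $P_k$ under some valuation in $A$ if and only if $d(x)>k$. Both assertions follow, with $a$ the value of $\neg P_k$. The case $k=0$ is trivial.

For $k\ge1$, the formula $\neg P_k$ is equivalent to $\neg\square q_k\wedge\lozenge(\square q_k\wedge\neg P_{k-1})$. So a point refuting $P_k$ has a strict successor refuting $P_{k-1}$. Conversely, suppose a strict successor $y$ of $x$ refutes $P_{k-1}$. By (2) there is $b\ni x$ with $y\notin\lozenge b$. Assigning $\neg b$ to the new variable $q_k$ refutes $P_k$ at $x$.

(2) Suppose a sequence $x_0,\dots,x_{m+1}$ witnesses the antecedent of $\mathsf{rp}_m$. A repetition or a shortcut in it makes one of the disjuncts of the consequent true at $x_0$. Conversely, given an irreducible path $x_0,\dots,x_{m+1}$, assign to $p_i$ the set $b_i$ from (3), with $T=S$. The antecedent holds at $x_0$, and every disjunct of the consequent is empty. ∎

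## 3. Sufficiency

In Lemmas 3 and 4, $A$ is an M⁺S4-algebra that validates some $P_n$.

**Lemma 3.** *Points in the same column have the same depth.*

*Proof.* We show by induction that $X_k$ is a union of columns. This is trivial for $k=0$. Let $k\ge1$, and suppose that $xEy$ and $d(y)\le k<d(x)$. By Lemma 2, choose $a\in A$ containing $x$ and disjoint from $X_k$. Since $y\in\blacklozenge a$, (C) gives a point
$$z\in Q(y)\cap\blacklozenge a\cap\square(\blacklozenge a\to\lozenge a).$$
Choose $u$ of least depth in $R(z)\cap\blacklozenge a$; this set contains $z$. Then $u\in\lozenge a$, so $d(u)>k$. Hence $u$ has a strict successor $v$ with $d(v)\ge k$.

Since $yQv$, there is $v'$ with $y\,R\,v'\,E\,v$. The induction hypothesis gives $d(v')\ge k\ge d(y)$, so $v'Ry$. Thus $v\,E\,v'\,R\,y\,E\,x$, and therefore $v\in\blacklozenge a$. But $v\in R(z)$ and $d(v)<d(u)$, contrary to the choice of $u$. ∎

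**Lemma 4.** *Let $C$ be the cluster of a point $x$ of depth $k$.*

1. *All points of $C$ have depth $k$, and $Q(x)\subseteq C\cup X_{k-1}$. Every row in $C$ meets every column in $C$.*
2. *If $A$ validates $\mathsf{rp}_m$, where $m\ge1$, then $C$ has at most $m$ rows or at most $m$ columns.*

*Proof.* (1) Let $x\,R\,z\,E\,y$. By Lemma 3, $d(y)=d(z)\le d(x)$. So depth never increases along $Q$, and it is constant on $C$. If $d(y)=k$, then $zRx$. In that case $y\in C$, and the row of $x$ meets the column of $y$ at $z$. This applies to every $x\in C$.

(2) Suppose $C$ has distinct rows $r_0,\dots,r_m$ and distinct columns $c_0,\dots,c_m$. Choose one point from each set in the staircase
$$r_0\cap c_0,\quad r_0\cap c_1,\quad r_1\cap c_1,\quad r_1\cap c_2,\quad\dots,\quad r_m\cap c_m .$$
Two points of equal depth are $S$-related exactly when they share a row or a column. So these points form an irreducible path with $2m+1>m+1$ points, contrary to Lemma 2. ∎

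Now let $A$ be any MS4-algebra generated by $g<\omega$ elements. The *colour* of a point is the set of generators that contain it. A relation on $X$ is a *bisimulation* if related points have the same colour, and every $R$-move or $E$-move from either of two related points can be matched by a move of the same kind from the other, ending in related points.

By induction on terms, bisimilar points lie in the same members of $A$. Hence **bisimilar points are equal**. In particular, a point $x$ is determined by the isomorphism type of its coloured cone with $x$ marked. There are finitely many such types of each finite size, so
$$\text{for each }t<\omega,\text{ only finitely many }x\in X\text{ have }|Q(x)|\le t.\tag{4}$$

**Lemma 5.** *Let $Y\subseteq X$ be a union of rows that meets at most $w$ columns, or a union of columns that meets at most $w$ rows. Suppose the map $x\mapsto R^+(x)$ takes at most $s$ values on $Y$. Then $|Y|\le N2^N$, where $N=2^gws$.*

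*Proof.* In the first case let $L(x)$ be the row of $x$ and $M(x)$ its column. In the second case exchange the two. The *label*
$$\lambda(x)=\bigl(\text{colour of }x,\ M(x),\ R^+(x)\bigr)$$
takes at most $N$ values on $Y$, and $L(x)\subseteq Y$ for $x\in Y$. So it suffices to show that a point $x\in X$ is determined by the pair
$$\bigl(\lambda(x),\ \{\lambda(z):z\in L(x)\}\bigr).$$

Write $x\sim y$ if $x$ and $y$ have the same pair. We check that $\sim$ is a bisimulation. Let $x\sim y$. An $R$-move from $x$ goes into $R^+(x)$ or along its row, and an $E$-move goes along its column.

- A move into $R^+(x)$ or along $M(x)$ is matched from $y$ by moving to the very same point.
- A move along $L(x)$ to $x'$ is matched by a move to some $y'\in L(y)$ with $\lambda(y')=\lambda(x')$. Then $x'\sim y'$, because $L(x')=L(x)$ and $L(y')=L(y)$.

So $\sim$ is a bisimulation, and hence is equality. ∎

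**Proof of (b)⇒(a).** By Lemma 2 we may assume $m\ge1$. Let $A\in\mathbf V$ be finitely generated. We show by induction that each $X_k$ is finite, starting from $X_0=\varnothing$.

Suppose $|X_{k-1}|=u<\omega$. Let $x$ have depth $k$, and let $C$ be its cluster. By Lemma 4, $C$ has at most $m$ rows or at most $m$ columns, and all strict successors of its points lie in $X_{k-1}$. Lemma 5 therefore applies to $C$ with $w=m$ and $s=2^u$. Since $Q(x)\subseteq C\cup X_{k-1}$, we obtain
$$|Q(x)|\le N2^N+u,\qquad N=m\,2^{g+u}.$$
This bound does not depend on $x$, so $X_k$ is finite by (4). Thus $X=X_n$ is finite, and so is $A$. ∎

## 4. Necessity

**Lemma 6.** *Suppose every 3-generated subalgebra of an MS4-algebra $A$ has at most $f$ elements. Then every chain and every irreducible path in $X$ has at most $f$ points.*

*Proof.* Number the sequence backwards as $x_l\,T\cdots T\,x_1\,T\,x_0$, where $T=R$ for a chain and $T=S$ for an irreducible path. Take sets $b_i$ as in (3). Let $e_0$ and $e_1$ be the unions of the $b_i$ with even and odd index, respectively. Define
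$$a_0=b_0,\qquad a_j=e_{j\bmod2}\cap T^{-1}a_{j-1}\quad(1\le j\le l).$$
These sets lie in the subalgebra generated by $b_0,e_0,e_1$, and $x_j\in a_j$. It suffices to show that they are distinct.

Suppose $x_i\in a_j$. Then some $T$-walk of $j$ steps from $x_i$ into $b_0$ alternates between $e_0$ and $e_1$. Replace each point of the walk by the $x_h$ whose set $b_h$ contains it. By (3), this gives a $T$-walk of $j$ steps from $x_i$ to $x_0$ whose indices alternate in parity.

In a chain, each such step lowers the index by at least one, so $j\le i$. In an irreducible path, each step lowers it by at most one, so $i\le j$. If $a_i=a_j$, then both $x_i\in a_j$ and $x_j\in a_i$, and in either case $i=j$ follows. ∎

**Proof of (a)⇒(b).** Let $f$ be the size of the free $\mathbf V$-algebra on three generators. By Lemmas 6 and 2, $\mathbf V$ validates $P_f$ and $\mathsf{rp}_f$. ∎

This completes the proof of the criterion.

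## 5. The semantic form

Let $\mathbf V$ be a variety of M⁺S4-algebras that validates $P_n$. The *bottom layer* of $A\in\mathbf V$ is the set of points of greatest depth. For $C\in A$, the *relativization* $A|_C$ consists of the members of $A$ contained in $C$, with the operators $a\mapsto C\cap\lozenge a$ and $a\mapsto C\cap\exists a$. The variety $\mathbf V|_T$ is generated by the relativizations of the subdirectly irreducible members of $\mathbf V$ to their bottom layers.

We use two more standard facts of duality. The dual frame of $A|_C$ is $C$ with the restricted relations. Also, $A_x=\{a\cap Q(x):a\in A\}$ is a homomorphic image of $A$ with dual frame $Q(x)$.

**Lemma 7** (compare [9, Theorem 4.18]). *The bottom layer of a subdirectly irreducible $A\in\mathbf V$ belongs to $A$. Up to isomorphism, these bottom layers are exactly the clusters in the dual frames of members of $\mathbf V$.*

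*Proof.* Congruences correspond to ideals closed under $\lozenge$ and $\exists$. The least such ideal containing $b$ is $\{a:a\subseteq\blacklozenge b\}$. So an algebra is subdirectly irreducible exactly when some nonempty element $e$ is contained in $\blacklozenge b$ for every nonempty element $b$.

Let $A\in\mathbf V$, and let $C$ be the cluster of a point $x$ of depth $k$. By Lemma 4, $C$ is the bottom layer of $A_x$. Take $a\in A$ containing $x$ and disjoint from $X_{k-1}$. Then $C=\blacklozenge a\cap Q(x)$, so $C\in A_x$. The element $e=C$ shows that $A_x$ is subdirectly irreducible.

Conversely, let $A$ be subdirectly irreducible, with $e$ as above, and take $x\in e$. By (2), $Q(x)=X$. So $A=A_x$, and the preceding paragraph applies. ∎

On a cluster, $R$ is symmetric and every row meets every column, so (1) holds there. The generators of $\mathbf V|_T$ are therefore MS4-algebras that validate $P_1$. They also satisfy (C), because symmetry gives $a\le\square\lozenge a$.

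**Proof of (b)⇒(c).** An irreducible path in a cluster is irreducible in the whole frame. So $\mathbf V|_T$ validates $\mathsf{rp}_m$ as well as $P_1$ and (C). It is locally finite by (b)⇒(a). ∎

**Proof of (c)⇒(b).** By Lemmas 6 and 7, there is a common bound $f$ on the number of points in an irreducible path inside a cluster. By Lemma 4(1), any irreducible path splits into at most $n$ segments of constant depth, each inside one cluster. It therefore has at most $nf$ points, and $\mathbf V$ validates $\mathsf{rp}_{nf}$. ∎

## 6. The Barcan axiom in depth two

The same count proves the other main result of [9].

**Theorem 8** (Meadors [9, Theorem 5.6]). *A variety of MS4-algebras that validates $P_2$ and $\lozenge\exists p\to\exists\lozenge p$ is locally finite if and only if it validates some $\mathsf{rp}_m$.*

*Proof.* Necessity follows from Lemmas 6 and 2. For sufficiency, let $A$ be a finitely generated member that validates $\mathsf{rp}_m$, with $m\ge1$. In the dual frame, the Barcan axiom gives the converse of (1): if $yQx$, then $y\,E\,z\,R\,x$ for some $z$.

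Let $x,y$ lie in a cluster $C$. If $d(x)=1$, choose $z$ with $x\,R\,z\,E\,y$. If $d(x)=2$, choose $z$ with $y\,E\,z\,R\,x$. In both cases $d(z)=d(x)$, so $z$ lies in the row of $x$. Thus every row in $C$ meets every column in $C$. The staircase of Lemma 4, applied to rows of one depth, shows that $C$ has at most $m$ columns or at most $2m$ rows.

First suppose $C$ contains a point $x$ of depth 1. Then $x\,R\,z\,E\,y$ implies $y\,E\,z\,R\,x$, so $C$ is the cone of each of its points.

- If $C$ has at most $2m$ rows, apply Lemma 5 to $C$ with $s=2m$. This is possible because $R^+$ is constant on rows.
- If $C$ has at most $m$ columns, apply Lemma 5 to $C\cap X_1$ with $s=1$, and then to $C\setminus X_1$ with $s=2^{|C\cap X_1|}$.

Either way, $|C|$ is bounded in terms of $g$ and $m$. By (4), the union $U$ of these clusters is finite.

Every other cluster $C$ consists of points of depth 2. Their strict successors lie in $U$, and their cones lie in $C\cup U$. Lemma 5, with $w=2m$ and $s=2^{|U|}$, bounds $|C|$ uniformly. By (4), $X$ is finite. ∎
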